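\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[The genus-0 hierarchy of quantum K-theory]
{Completeness and Hamiltonian structures of the genus-0 hierarchy of quantum K-theory}
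\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milanov and Tonita attached a hierarchy of hydrodynamic type to the quantum K-theory of a smooth projective variety $X$. They proved that it is complete if the quantum product is semisimple, and asked whether it is bi-Hamiltonian. We prove completeness for every $X$. We also determine exactly when there is a second Hamiltonian structure of finite order with non-constant spectrum. There is none if $X$ is uniruled, and for $\dim X\leq 3$ the hierarchy is bi-Hamiltonian if and only if $K_X$ is nef.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a connected smooth complex projective variety $X$ of dimension $n$. The Chern character identifies its complexified topological K-group with $H:=H^{\rm ev}(X;\CC)$. We give $H^{2k}$ the degree $k$ and put $F^k=\bigoplus_{j\geq k}H^{2j}$. Choose vector bundles $\Phi_0=1,\Phi_1,\dots,\Phi_N$ that form a basis of $H$, and ample classes $p_1,\dots,p_r$ that form a rational basis of the N\'eron--Severi group. Curve classes $d$ are taken modulo torsion. Put
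\[
Q^d=\prod_i Q_i^{p_i\cdot d},\quad v=\sum_i v_i\Phi_i,\quad \partial_i=\frac{\partial}{\partial v_i},\quad
\Lambda=\CC[\![Q]\!],\quad \cO=\Lambda[\![v]\!].
\]
The K-theoretic Gromov--Witten (GW) invariants of Givental and Lee \cite{Gi1,Lee} are Euler characteristics on the moduli spaces $X_{0,k,d}$ of stable maps. We write $L$ for the cotangent line at a marked point, and
\[
\langle\ \cdots\rangle_{0,k}(v)=\sum_{d,m}\frac{Q^d}{m!}\langle\ \cdots,v,\dots,v\rangle_{0,k+m,d}.
\]

\subsection{The $S$-matrix and the hierarchy}
Let $g(a,b)=\chi(a\otimes b)$. Define a pairing $G$, a product $\bullet$ and an operator series $Z$ by
\begin{gather*}
G(a,b)=g(a,b)+\langle a,b\rangle_{0,2}(v),\qquad
G(a\bullet b,c)=\langle a,b,c\rangle_{0,3}(v),\\
g(a,Zb)=g(a,b)+\Big\langle \frac{a}{1-qL},b\Big\rangle_{0,2}(v).
\end{gather*}
The product is commutative and associative with unit $1$. As a series in $(Q,v)$, the operator $Z-1$ has coefficients that are rational in $q$, vanish at $\infty$, and are regular away from the roots of unity. The $S$-matrix is $S=Z^{-1}$. We write $\Omega_a=a\bullet$ and $\Omega_i=\Omega_{\Phi_i}$, and view $G$ as a map from vectors to covectors. With $\lambda=(q-1)^{-1}$ we have (see \cite{Gi1,Lee,MT})
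\begin{equation}\label{qde}
\partial_iS=\lambda\Omega_iS,\qquad \partial_iG=G\Omega_i=\Omega_i^TG,\qquad \partial_0\Omega_i=0.
\end{equation}

Let $\cA=\cO[\partial v,\partial^2v,\dots]$ be the algebra of differential polynomials, and put $M=\Omega_{\partial v}$. A continuous $\Lambda$-linear derivation of $\cA$ is {\em evolutionary} if it commutes with $\partial$. Expand $S=\sum_{k\geq0}S_k\lambda^k$ at $q=\infty$. The hierarchy of Milanov and Tonita \cite{MT} consists of the evolutionary derivations
\[
\partial_{k,i}\,v=MS_k\Phi_i,\qquad k\geq0,\quad 0\leq i\leq N.
\]
They are Hamiltonian for the Dubrovin--Novikov operator of $G$, which is
\[
A=\big(\partial+\tfrac12M\big)\circ G^{-1}.
\]
We work with formal series. The convergent algebra used in \cite{MT} is a subalgebra of $\cA$, so our uniqueness and non-existence statements apply to it too.

\subsection{Commuting flows}
Put $\Sigma=S(v,q)S(0,q)^{-1}=\sum_k\Sigma_k\lambda^k$. By \eqref{qde}, $\Sigma_0=1$ and $\partial_i\Sigma_{k+1}=\Omega_i\Sigma_k$, so $\Sigma_k=O(v^k)$. Hence we may form
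\[
\cV=\Big\{\sum_{k=0}^\infty\Sigma_kc_k\ :\ c_k\in H\otimes\Lambda\Big\}.
\]
For $Y\in\cV$ let $D_Y$ be the evolutionary derivation with $D_Yv=MY$. The finite sums give exactly the $\Lambda$-linear combinations of the $\partial_{k,i}$.

\begin{theorem}\label{t1}
Let $X$ be arbitrary.

a) Every evolutionary derivation of $\cA$ that commutes with the $N+1$ flows
\[
\partial_{0,1},\ \dots,\ \partial_{0,N},\ \partial_{1,0}
\]
equals $D_Y$ for a unique $Y\in\cV$. The derivations $D_Y$ are Hamiltonian and commute pairwise. Those that are polynomial in $v_0$ are the finite $\Lambda$-linear combinations of the $\partial_{k,i}$.

b) Every element of $\cA/\partial\cA$ conserved by these $N+1$ flows has a density $h\in\cO$ with $dh\in G\cV$, and it is conserved by all $D_Y$.
\end{theorem}

The completeness statement in \cite[Theorem 1.1]{MT}, whose proof follows Dubrovin and Zhang \cite[Section 3.6.5]{DZ}, has four more hypotheses. The product is semisimple, and the derivation is Hamiltonian, is polynomial in $v_0$, and commutes with all flows. Theorem \ref{t1} removes all four. For non-semisimple systems, the symmetries of hydrodynamic type and their use in the hodograph method have been studied by Lorenzoni, Perletti and van Gemst \cite{LPG} and by Arsie and Lorenzoni \cite{AL}. Here the order of a symmetry is not restricted in advance.

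\subsection{Hamiltonian structures}
Milanov and Tonita asked whether their hierarchy is bi-Hamiltonian, and how it is related to the hierarchy of cohomological GW theory \cite[Section 1.5]{MT}. In cohomology the second bracket comes from the Euler vector field, which quantum K-theory does not provide.

Let $\cA'=\cA[1/\det M]$. By a {\em Hamiltonian structure} we mean a skew-adjoint matrix differential operator over $\cA'$, from covectors to vectors, whose Lie derivative along every $\partial_{k,i}$ vanishes. Any local Poisson bracket over $\cA'$ for which the flows are Hamiltonian is of this kind. We invert $\det M$ in order to include operators of higher order like those of Olver and Nutku \cite{ON}.

\begin{proposition}\label{p1}
Hamiltonian structures satisfy the Jacobi identity and are pairwise compatible. A non-zero one has odd order $m$ and leading term
\[
\Omega_{\cE}M^{1-m}G^{-1}\partial^m,\qquad \cE\in H\otimes\cO.
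\]
Its coefficients lie in $\cA$ if and only if $m=1$, and then it is of hydrodynamic type. If $\cE$ is invertible, then all flows are Hamiltonian with respect to it.
\end{proposition}

We call the eigenvalues of $\Omega_\cE$ the {\em spectrum} of the structure. For $m=1$ they are the roots of the pencil of metrics formed with $A$, which serve as canonical coordinates in \cite{DZ}. Structures with constant spectrum exist for trivial reasons. For example,
\[
A_m=A\circ(GM^{-1}A)^{m-1},\qquad m=1,3,5,\dots,
\]
has $\cE=1$. We therefore call the hierarchy {\em bi-Hamiltonian} if it has a Hamiltonian structure of order $1$ whose spectrum depends on $v$.

Let us call $X$ {\em triangular} if its cohomological GW invariants with homogeneous insertions from $H$ satisfy
\[
\langle a,b,c_1,\dots,c_k\rangle^H_{0,k+2,d}=0\qquad\text{whenever }d\neq0\text{ and }\deg a+\deg b\geq n.
\]
This means that the quantum corrections to the operators of cup product strictly raise the degree.

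\begin{theorem}\label{t2}
a) If $X$ is not triangular, then every Hamiltonian structure has constant spectrum. More precisely, $\cE-c$ is nilpotent for some $c\in\Lambda$.

b) If $X$ is triangular, then for every odd $m\geq\max(1,n-3)$ there is a Hamiltonian structure of order $m$ such that $\cE$ is invertible and $\partial_0\cE=1$.
\end{theorem}

\begin{corollary}\label{c1}
a) If $X$ is uniruled, then the hierarchy is not bi-Hamiltonian.

b) For $n\leq4$ the hierarchy is bi-Hamiltonian if and only if $X$ is triangular. For $n\leq3$ this holds if and only if $K_X$ is nef.

c) If $\bullet$ is generically semisimple and $n>0$, then the Hamiltonian structures are the $\Lambda$-linear combinations of the $A_m$. In particular, $A$ is the only one with coefficients in $\cA$, up to a factor in $\Lambda$.

d) If $X$ is not triangular, then no invertible formal change of the coordinates $v$ over $\Lambda$ takes the flows to linear combinations of the flows of the principal hierarchy of quantum cohomology.
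\end{corollary}

Both parts of Theorem \ref{t2} use the adelic characterization of quantum K-theory, due to Givental and Tonita \cite{GT} and extended by Givental \cite{Gi3}. For b) we transport the cohomological grading operator to K-theory and truncate it. For a) we play the rationality of $S$ in $q$ against the transcendence of $1/\log q$. This shows that a non-constant spectrum forces the cohomological $S$-matrix to be a polynomial up to a scalar factor. The integrality of K-theoretic invariants then implies that $X$ is triangular.

\subsection{Example: curves}
If $X$ is a curve of positive genus, then $\bullet$ is the product of $H=\CC[\varepsilon]/(\varepsilon^2)$, and we obtain the dispersionless KdV hierarchy with values in this non-semisimple algebra. It is complete, and it has a second structure with $\cE=v$. Neither of the two flows in Theorem \ref{t1} can be omitted. Indeed, $\partial/\partial v_0$ commutes with $\partial_{0,1}$, and rescaling $\varepsilon$ preserves $\partial_{1,0}$.

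If $X=\PP^1$, then the product is semisimple, and $A$ is the only structure of hydrodynamic type up to a factor. By contrast, the cohomological theory of $\PP^1$ gives the dispersionless Toda hierarchy, which is bi-Hamiltonian.

Two points remain open. We do not know for which triangular $X$ of dimension $n\geq5$ the order in Theorem \ref{t2} b) can be lowered to $1$. We also do not address the convergence of the structures constructed there.

\section{Proof of Theorem \ref{t1} and Proposition \ref{p1}}

The theorem is proved in Sections \ref{s:eq} and \ref{s:jets}, and the proposition in Section \ref{s:rec}.

\subsection{The equations for symmetries and integrals}\label{s:eq}
The elements of $\cV$ satisfy
\begin{equation}\label{V}
\partial_iY=\Omega_i\partial_0Y,\qquad 0\leq i\leq N.
\end{equation}
A solution of \eqref{V} is determined by its restriction to the $v_0$-axis, where $\Sigma_k=v_0^k/k!$. Thus $\cV$ is the space of all solutions, and restriction identifies it with $H\otimes\Lambda[\![v_0]\!]$. It follows that $Y=\sum\Sigma_kc_k$ is polynomial in $v_0$ if and only if the sum is finite. It also follows that $\partial_0$ and $\partial_0+\frac12$ map $\cV$ onto itself. Note that $M^{-1}\partial=\partial_0$ on $\cV$.

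Let $Y=\partial_0\widetilde Y$ with $\widetilde Y\in\cV$. Then $MY=\partial\widetilde Y$, so the linearization of $MY$ is the operator $\partial\circ\Omega_Y$. Since $M=\partial\Sigma_1$, we also have $D_YM=\partial(\Omega_YM)$. Hence, for an evolutionary derivation $D$ with $Dv=P=M\xi$ and for a covector $\omega$, both over $\cA'$,
\begin{align}
[D_Y,D]v&=D_YP-\partial(Y\bullet P)=M(D_Y\xi-Y\bullet\partial\xi),\label{sym}\\
\Lie_{D_Y}\omega&=D_Y\omega-\Omega_Y^T\partial\omega.\label{cosym}
\end{align}

Suppose that $\xi$ and $\omega$ have entries in $\cO$. If \eqref{sym} vanishes for $Y=\Phi_0,\dots,\Phi_N$, then substituting the unit for $\partial v$ gives $\xi\in\cV$. Conversely, if $\xi\in\cV$, then \eqref{sym} vanishes for all $Y$. In the same way, the vanishing of \eqref{cosym}, either for all $\Phi_i$ or for all $Y$, is equivalent to $\partial_i\omega=\Omega_i^T\partial_0\omega$. By \eqref{qde} this says that $\omega\in G\cV$.

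The forms $GY$ with $Y\in\cV$ are closed, because $\partial_iG(Y,\Phi_j)=G(Y+\partial_0Y,\Phi_i\bullet\Phi_j)$. Moreover,
\begin{equation}\label{AG}
A(GY)=M\big(\partial_0+\tfrac12\big)Y.
\end{equation}
So the $D_Y$ are Hamiltonian, commute, and conserve every density $h$ with $dh\in G\cV$. It remains to exclude any further dependence on the jet variables.

\subsection{Elimination of the jet variables}\label{s:jets}
The vector $v=\Sigma_11$ lies in $\cV$ and differs from $S_11$ by a constant vector. Also $D_{\Phi_0}=\partial$. So a derivation $D$ as in part a) commutes with $D_v$ and with all $D_{\Phi_i}$. The same flows preserve the variational gradient $\omega$ of a functional as in part b). Consider the derivation
\[
\Theta=D_v-\sum_{i=0}^Nv_iD_{\Phi_i}
\]
of $\cA$, which annihilates $\cO$. Put $P=Dv$. Formulas \eqref{sym} and \eqref{cosym} give
\begin{equation}\label{theta}
\Theta P=MP,\qquad \Theta\omega=0.
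\end{equation}

By the Leibniz rule,
\[
\Theta(\partial^kv)=\sum_{j=1}^k\binom kj\sum_{i=0}^N\partial^jv_i\ \partial^{k-j}(\Omega_i\partial v).
\]
We single out the jet variable $s=\partial v_0$, and use dots for terms that do not contain it. We have $M=s+\cdots$ and $\Omega_i\partial v=s\Phi_i+\cdots$. Since $\Omega_i$ does not depend on $v_0$, the derivatives $\partial^j(\Omega_i\partial v)$ with $j\geq1$ do not contain $s$. Therefore
\[
\Theta s=s^2+\cdots,\qquad \Theta(\partial^kv_i)=(k+1)\,s\,\partial^kv_i+\cdots
\]
for all jet variables $\partial^kv_i\neq s$. Give these variables the weight $k+1$, and let ${\rm wt}$ be the operator that multiplies a monomial in them by its weight. Every non-constant monomial has weight at least $2$.

Suppose that $P\neq0$ has degree $e$ in $s$, with leading coefficient $P_e$. The coefficient of $s^{e+1}$ in \eqref{theta} gives
\[
(e+{\rm wt})P_e=P_e.
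\]
This forces $e=1$ and $\xi:=P_1\in H\otimes\cO$. Since $\Theta M=M^2$, the vector $P-M\xi$ also solves \eqref{theta}. It does not contain $s$, so it vanishes by what we have just shown. Thus $P=M\xi$, and $\xi\in\cV$ by Section \ref{s:eq}.

For $\omega\neq0$ the same computation gives $(e+{\rm wt})\omega_e=0$. So $e=0$ and $\omega$ has entries in $\cO$, whence $\omega\in G\cV$. The variational gradient determines a functional up to a constant. This proves Theorem \ref{t1}.\qed

\subsection{Recursion operators}\label{s:rec}
Every matrix differential operator over $\cA'$ can be written uniquely as $C=\sum_jc_j(M^{-1}\partial)^j$. Since $C\Sigma_k=\sum_{j\leq k}c_j\Sigma_{k-j}$, induction on $k$ gives the following.

\begin{lemma}\label{test}
If $C\Sigma_k=0$ for all $k$, then $C=0$. If all $C\Sigma_k$ have entries in $\cO$, then so do all $c_j$.
\end{lemma}

A {\em recursion operator} is an operator $\cD=\sum_{j=0}^m\cD_j\partial_0^j$, with $\cD_j\in\End H\otimes\cO$, that preserves $\cV$. For diagonal systems such operators go back to Teshukov and Sheftel. The commutator $[\partial_i-\Omega_i\partial_0,\cD]$ is an operator in $\partial_0$ alone. So by Lemma \ref{test}, $\cD$ is a recursion operator if and only if
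\begin{equation}\label{rec}
[\partial_i-\Omega_i\partial_0,\cD]=0,\qquad 0\leq i\leq N.
\end{equation}
The leading coefficient then commutes with all $\Omega_i$, so $\cD_m=\Omega_\cE$ with $\cE=\cD_m1$.

\begin{lemma}\label{inv}
The differential operators from covectors to vectors that are preserved by all $\partial_{k,i}$ are exactly the operators
\[
\Pi_\cD=M\sum_j\cD_j(M^{-1}\partial)^j\circ G^{-1},
\]
where $\cD$ is a recursion operator. They are preserved by all $D_Y$.
\end{lemma}
\proof
Let $\Pi$ be preserved and let $\omega\in G\cV$. Then $\Pi\omega=M\xi$ defines a derivation that commutes with all $\partial_{k,i}$. By \eqref{sym},
\[
\sum_j\frac{\partial\xi}{\partial(\partial^jv)}\,\partial^j(MY)=\partial\xi\bullet Y
\]
for all columns $Y$ of all $\Sigma_k$. By Lemma \ref{test} the two sides agree as operators in $Y$, so $\xi$ does not depend on the jet variables. Substituting the unit for $\partial v$ shows that $\xi$ has entries in $\cO$, hence $\xi\in\cV$. Thus $M^{-1}\Pi G$ preserves $\cV$, and $\Pi=\Pi_\cD$ by Lemma \ref{test}.

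Conversely, $D_Y$ preserves both $\omega\in G\cV$ and $\Pi_\cD\omega\in M\cV$. So $\Lie_{D_Y}\Pi_\cD$ annihilates $G\cV$, and it vanishes by Lemma \ref{test}.
\qed

\medskip
\emph{Proof of Proposition \ref{p1}.}
The leading coefficient of $\Pi_\cD$ is the symmetric matrix $\Omega_\cE M^{1-m}G^{-1}$, so skew-adjointness forces $m$ to be odd. This coefficient has degree $1-m$ in $\partial v$, so it is not polynomial if $m>1$. For $m=1$ we have $\Pi_\cD=(\Omega_\cE\partial+M\cD_0)\circ G^{-1}$. If $\cE$ is invertible, then solving an ODE on the $v_0$-axis shows that $\cD\cV=\cV$. Hence all flows are Hamiltonian.

Let $T=[\Pi_1,\Pi_2]$ be the Schouten bracket of two Hamiltonian structures, and let $dh\in G\cV$. By the graded Jacobi identity, $T(dh,\cdot,\cdot)$ is a signed sum of the Lie derivatives of $\Pi_1$ along $\Pi_2dh$ and of $\Pi_2$ along $\Pi_1dh$. Both vanish by Lemma \ref{inv}. Since $T$ is a differential operator in its first argument, Lemma \ref{test} gives $T=0$.
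\qed

\medskip
By \eqref{AG}, the operator $A_m$ corresponds to $\cD=(\partial_0+\frac12)^m$. It is skew-adjoint for odd $m$, because $GM^{-1}$ is symmetric.

\section{Comparison with quantum cohomology}

\subsection{The cohomological $S$-matrix}
Let $\star$ be the big quantum product at $\tau\in H$, and let $\partial_a$ be the derivative in $\tau$ along $a\in H$. Let $\mu$ act by $k$ on $H^{2k}$, let $\rho=c_1(X)$, and let $U$ be quantum multiplication by the Euler field. A cohomology class also denotes the operator of cup product with it. Put $p=\sum_ip_i$. Define $\sS\in\End H[z^{-1}][\![Q,\tau]\!]$ through the Poincar\'e pairing by
\[
(\sS a,b)=(a,b)+\Big\langle\frac a{z-\psi},b\Big\rangle^H_{0,2}(\tau).
\]
We use the following standard properties. Modulo $Q$ we have $\sS=e^{\tau/z}$. The series $\sS$ is homogeneous of degree $0$ if $\deg z=1$, $\deg Q^d=\rho\cdot d$, and the coordinates on $H^{2k}$ have degree $1-k$. It satisfies
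\begin{gather}
z\partial_a\sS=a\star\sS,\qquad (\partial_{p_i}-Q_i\partial_{Q_i})\sS=\sS\,p_i/z,\label{div}\\
\sS\circ(z^2\partial_z+z\mu+\rho)=(z^2\partial_z+z\mu+U)\circ\sS.\label{euler}
\end{gather}
Taking the trace in \eqref{euler} gives $\det\sS=e^{(N+1)u/z}$, where $u:=\tr U/(N+1)$.

\subsection{The adelic characterization}
We need a second version of $Z$. The coefficient of $Q^d\prod_iv_i^{\alpha_i}$ in $Z$ is given by an Euler characteristic divided by $\prod_i\alpha_i!$. To define $Z^{\rm sym}$, take instead the Euler characteristic of the part that is invariant under permuting the marked points with equal insertions $\Phi_i$. The coefficients of $Z^{\rm sym}-1$ are again rational in $q$, vanish at $\infty$, and are regular away from the roots of unity.

Put $z=\log q$ near $q=1$. We quote two results.

First, the cone $\mathcal L^{\rm fake}$ of fake quantum K-theory equals $\triangle\mathcal L^H$, where $\mathcal L^H$ is the cohomological cone (\cite{CG}, see also \cite{GT}). Here $\triangle$ is $e^{\tau^\circ/z}$ times a unit of $H[\![z]\!]$, for a fixed class $\tau^\circ\in F^2$. The tangent spaces of $\mathcal L^H$ are spanned, over power series in $z$, by the columns of the matrices $\sS(\tau,z)^{-1}$ (see \cite{Gi2}).

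Second, let $(\mathbf f_1,\mathbf f_2,\dots)$ be the permutation-equivariant $J$-function with inputs $(\mathbf t_1,\mathbf t_2,\dots)$, so that $\mathbf f_m=\mathbf f_1(\mathbf t_m,\mathbf t_{2m},\dots)$. By \cite[Theorem 1]{Gi3}, the expansion of each $\mathbf f_m$ at $q=1$ lies in $\mathcal L^{\rm fake}$. Moreover, if $\zeta$ is a root of unity of order $m>1$, then the expansion of $\mathbf f_1(q^{1/m}/\zeta)$ lies in the span of $\triangle_\zeta\Psi^m(T_{\mathbf f_m}\mathcal L^{\rm fake})$. The Adams operation $\Psi^m$ acts by $m^\mu$ on $H$, and raises $q$ and the formal variables to the $m$-th power. The factor $\triangle_\zeta$ is a unit of $H[\![q-1]\!]$, since the poles in its exponent cancel.

Take $\mathbf t_1=v+\epsilon$, where $\epsilon\in H$ is a further formal variable. Take either $\mathbf t_m=0$ for all $m>1$, or $\mathbf t_m=v$ for all $m>1$. The derivative of $\mathbf f_1$ in $\epsilon$ at $\epsilon=0$ is $Z$ in the first case and $Z^{\rm sym}$ in the second. The $\mathbf f_m$ with $m>1$ do not depend on $\epsilon$. Differentiating, we find that both versions of $Z$ satisfy
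\begin{align}
Z(Q,v,q)&=\triangle\,\sS(\tau(Q,v),z)^{-1}R^{-1},\label{A1}\\
Z(Q,v,q^{1/m}/\zeta)&=\triangle_\zeta\,m^\mu Z(Q^m,v^{(m)},q^m)\,m^{-\mu}R_\zeta.\label{A2}
\end{align}
Here both sides are expanded at $q=1$, and $R,R_\zeta$ are invertible elements of $\End H[\![q-1,Q,v]\!]$. We have $v^{(m)}=0$ for $Z$, and $v^{(m)}=\sum_iv_i^m\Phi_i$ for $Z^{\rm sym}$. The series $\tau,R,R_\zeta$ depend on the version.

Modulo $Q$ and terms quadratic in $v$, both versions equal $1+v/(1-q)$. So $\tau(Q,v)\equiv\tau^\circ+v$ to the same order. For dimensional reasons, the coefficient of each $Q^d$ in $\sS^{\pm1}$ is polynomial in the coordinates of $\tau$ along $F^2$. On series with this property, the substitution $\tau=\tau(Q,v)$ is well defined and injective. We will use this to pass between $v$ and $\tau$.

\subsection{Triangularity}
Let $\fb\subset\End H$ be the algebra spanned by the identity and by the operators that strictly raise the degree.

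\begin{lemma}\label{tri}
Each of the series $\sS$, $Z$ and $Z^{\rm sym}$ has coefficients in $\fb$ if and only if $X$ is triangular.
\end{lemma}
\proof
If $X$ is triangular, then all operators $a\star$ have coefficients in $\fb$. By \eqref{div}, the part $\sS_e$ of total degree $e>0$ in $Q$ satisfies
\[
(e-\ad(p/z))\,\sS_e=z^{-1}\sum_{j<e}(p\star)_{e-j}\,\sS_j.
\]
Since $\ad p$ is nilpotent and preserves $\fb$, induction shows that $\sS$ has coefficients in $\fb$. Conversely, if $\sS$ has coefficients in $\fb$, then so does $p\star$. Its scalar part vanishes because $p\star1=p$. The divisor equation then shows that $X$ is triangular.

Suppose that $\sS$ has coefficients in $\fb$. Take either version of $Z$, and assume that its terms of degree $<e$ in $(Q,v)$ lie in $\fb$, where $e\geq1$. At every root of unity, \eqref{A1} or \eqref{A2} has the form $Z=TR'$. Here $R'$ is regular, the constant term $T_0$ is regular and invertible, and the terms of $T$ of degree $\leq e$ lie in $\fb$. Hence the terms of $R'$ of degree $<e$ lie in $\fb$, and $Z_e\equiv T_0R'_e$ modulo $\fb$. So the image of $Z_e$ in $\End H/\fb$ has no poles. It vanishes at $\infty$, so it is zero.

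If $Z$ has coefficients in $\fb$, apply the same argument at $z=0$ to
\[
e^{\tau^\circ/z}\sS^{-1}=(e^{\tau^\circ/z}\triangle^{-1}Z)R.
\]
The terms of positive degree on the left are polynomials in $1/z$ without constant term, so they lie in $\fb$.
\qed

\subsection{A consequence of integrality}
The next argument compares the poles at $q=1$ with those at a root of unity of large prime order. It is in the spirit of the relation between K-theoretic and Gopakumar--Vafa invariants \cite{JM}.

\begin{proposition}\label{arith}
If $e^{u/z}\sS^{-1}$ is a polynomial in $1/z$ with coefficients in $\End H[\![Q,\tau]\!]$, then $X$ is triangular.
\end{proposition}
\proof
Put $\bar Z=(\det Z^{\rm sym})^{-1/(N+1)}Z^{\rm sym}$. Let $\bar Z_\alpha(q)$ be its coefficients, indexed by the exponents $\alpha$ of the monomials in $(Q,v)$. We record three facts.
\begin{enumerate}
\item By \eqref{A1} and the hypothesis, the pole orders of all $\bar Z_\alpha$ at $q=1$ are bounded by one constant $C$.
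\item Taking determinants in \eqref{A2} shows that $\bar Z$ satisfies \eqref{A2} with a new $R_\zeta$. Its constant term in $(Q,v)$ is $\triangle_\zeta^{-1}$.
\item Fix a homogeneous rational basis of $H$. There is an integer $e>0$ such that the Taylor coefficients at $q=0$ of all $\bar Z_\alpha$ have entries in $\ZZ[1/e]$. Indeed, the Euler characteristics that define $Z^{\rm sym}$ are integers. Denominators come only from $g^{-1}$, from the change of basis, and from powers of $N+1$.
\end{enumerate}

We prove by induction on $k$ that $(\bar Z-1)F^k\subset F^{k+1}$. By Lemma \ref{tri} this suffices. We may assume that $\bar Z$ preserves $F^k$, and then so does $R_\zeta$. Let $T=\sum T_\alpha(q)(Q,v)^\alpha$ be the map $F^k\to F^k/F^{k+1}$ induced by $\bar Z$. If $\delta_\zeta$ denotes the component of $\triangle_\zeta$ in $H^0[\![q-1]\!]$, then
\begin{equation}\label{row}
T(Q,v,q^{1/m}/\zeta)=\delta_\zeta\,m^k\,T(Q^m,v^{(m)},q^m)\,m^{-\mu}R_\zeta.
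\end{equation}
If no $T_\alpha$ has a pole at $q=1$, then by \eqref{row} no $T_\alpha$ has a pole at all. Then $T_\alpha=0$ for $\alpha\neq0$, as required.

Otherwise, choose $\alpha$ of least total degree $|\alpha|$ such that $T_\alpha$ has a pole at $q=1$. Let $\xi\,(q-1)^{-b}$ be its leading term, with $b\geq1$. Let $j\geq k$ be maximal such that $\xi$ is non-zero on $H^{2j}$. Choose a rational class $\phi\in H^{2j}$ with $\xi\phi\neq0$. Let $\ell>|\alpha|$ be a prime that does not divide $e$, and such that the non-zero coordinates of $\phi$ and $\xi\phi$ are $\ell$-adic units.

Take the coefficient with exponent $\ell\alpha$ in \eqref{row} for $m=\ell$. By minimality, the only singular term on the right is $\delta_\zeta\ell^kT_\alpha(q^\ell)\ell^{-\mu}\triangle_\zeta^{-1}$. Since $\xi$ annihilates $F^{j+1}$, the function $(q^\ell-1)^bT_{\ell\alpha}(q)\phi$ is regular at the primitive $\ell$-th roots of unity, and its value there is
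\[
\ell^{\,k-j-b}\,\xi\phi.
\]
For $m=\ell^2,\ell^3,\dots$ we have $m>\ell|\alpha|$, so \eqref{row} shows that $T_{\ell\alpha}$ is regular at the roots of unity of order $m$. Hence
\[
\chi(q)\,(q-1)^C(q^\ell-1)^b\,T_{\ell\alpha}(q)\phi
\]
is a polynomial, for some product $\chi$ of cyclotomic polynomials whose indices are not among $1,\ell,\ell^2,\dots$. By (3) its coefficients are $\ell$-integral.

Evaluate it at a primitive $\ell$-th root of unity. There $\chi$ is an $\ell$-adic unit, and $q-1$ has valuation $1/(\ell-1)$. We obtain
\[
\frac C{\ell-1}\geq b+j-k\geq1,
\]
which is false for large $\ell$.
\qed

\section{Proof of Theorem \ref{t2}}

Part b) is proved in Section \ref{s:exist}, and part a) in Sections \ref{s:alg}--\ref{s:trans}. Corollary \ref{c1} is deduced in Section \ref{s:cor}.

\subsection{Pseudo-differential operators}
Let $\cP$ be the algebra of formal pseudo-differential operators
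\[
B=\sum_{j\leq m}b_j(y)\lambda^j,\qquad b_j\in\End H[\![y]\!],\qquad[\lambda,y]=1.
\]
If $B$ has order $\leq0$, we call $b_0$ its {\em symbol}. We embed functions of $q$ in $\cP$ by expanding them at $q=1$. In particular $z=\log(1+\lambda^{-1})$ has order $-1$. Put
\[
\gamma=z^2\lambda(\lambda+1)=1+O(z^2),\qquad \eta=\gamma y,\qquad \Xi=\eta+z\mu+\rho.
\]
Then $[\eta,z]=z^2$, so \eqref{euler} and \eqref{A1} become
\begin{equation}\label{conj}
\sS\,\Xi\,\sS^{-1}=\eta+z\mu+U,\qquad S=R\,\sS\,\triangle^{-1}.
\end{equation}

To a recursion operator $\cD$ we attach $\widehat\cD=\sum_j\cD_j(v+y\Phi_0)\lambda^j\in\cP[\![Q,v]\!]$. Equation \eqref{rec} becomes
\begin{equation}\label{hor}
\partial_i\widehat\cD=[\lambda\Omega_i,\widehat\cD],\qquad 0\leq i\leq N,
\end{equation}
which says that $S^{-1}\widehat\cD S$ does not depend on $v$. Conversely, a solution of \eqref{hor} that is a polynomial in $\lambda$ comes from a recursion operator. Indeed, the equation with $i=0$ says that its coefficients depend on $v_0$ and $y$ through $v_0+y$.

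\subsection{Construction of the second structure}\label{s:exist}
Let $X$ be triangular, and let $m\geq\max(1,n-3)$ be odd. By Lemma \ref{tri}, the series $\sS$, $S$, $R$, $U$ and $\Omega_i$ have coefficients in $\fb$. Put $w=(\lambda+\frac12)^{-1}=2\tanh(z/2)$. By \eqref{conj},
\[
\Gamma(v):=S\triangle\,\gamma^{-1}\Xi\,\triangle^{-1}S^{-1}
=R\Big(y+\frac z\gamma\,\mu+\frac U\gamma\Big)R^{-1}
=y+\sum_{j\geq0}\Gamma_j(v)w^j.
\]
The difference $\Gamma-y-z\mu/\gamma$ has coefficients in $\fb$, and $z/\gamma$ is an odd function of $w$. So no $\Gamma_j$ lowers the degree, and $\Gamma_j$ has coefficients in $\fb$ for even $j$. Put $T=\sum_{j>m}\Gamma_j(0)w^j$. Since $\Gamma(v)=\Sigma\,\Gamma(0)\Sigma^{-1}$, we have
\[
\widehat\cD:=\Sigma\Big(y+\sum_{j\leq m}\Gamma_j(0)w^j\Big)\Sigma^{-1}w^{-m}
=\big(\Gamma(v)-\Sigma T\Sigma^{-1}\big)w^{-m}.
\]
The first expression shows that $\widehat\cD$ solves \eqref{hor} and contains no negative powers of $\lambda$.

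We bound the order using the second expression. Let $C$ be independent of $v$ and $\lambda$, and suppose that it raises the degree by at least $e$. The series $C(v)=\Sigma C\Sigma^{-1}$ satisfies $\partial_iC(v)=\lambda[\Omega_i,C(v)]$. So its coefficient of $\lambda^k$ raises the degree by at least $e+k$, and vanishes if $e+k>n$. We may take $e=0$ for all $\Gamma_j(0)$. We may take $e=1$ for $\Gamma_{m+1}(0)$ after subtracting a scalar. Hence $\Sigma T\Sigma^{-1}$ has order at most $\max(n-m-2,0)\leq1$.

Thus $\widehat\cD$ comes from a recursion operator $\cD$ of order at most $m+1$. Since $[\lambda,\widehat\cD]=w^{-m}$, differentiating the coefficients gives $\partial\cD/\partial v_0=(\partial_0+\frac12)^m$. Put
\[
\Pi=\tfrac12\big(\Pi_\cD-\Pi_\cD^*\big).
\]
This is a Hamiltonian structure, so its order is odd, hence at most $m$. The operation $1+\partial/\partial v_0$ on coefficients commutes with taking adjoints. It sends $\Pi_\cD$ to $\Pi_{\partial\cD/\partial v_0}=A_m$, because $\partial_0G=G$ and $\partial_0M=0$. So it also sends $\Pi$ to $A_m$. Therefore $\Pi$ has order $m$ and satisfies $\partial_0\cE=1$. Adding a suitable multiple of $A_m$ makes $\cE$ invertible. This proves part b).\qed

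\subsection{An algebra of operators}\label{s:alg}
From now on $X$ is arbitrary. Put
\[
\fA=\{B\in\cP\ :\ \sS B\sS^{-1}\text{ has order}\leq0\}.
\]
For $B\in\fA$ let $\sigma(B)\in\End H[\![y,Q,\tau]\!]$ be the symbol of $\sS B\sS^{-1}$. The map $\sigma$ is multiplicative. The algebra $\fA$ consists of operators of order $\leq0$ and contains $\Xi$. It is stable under $B\mapsto B':=[1/z,B]$, and $\sigma(B')=\partial_y\sigma(B)$.

Consider the equation $\partial_a(\sS B\sS^{-1})=[z^{-1}a\star,\sS B\sS^{-1}]$. Its part of order $1$ says that $\sigma(B)$ commutes with all $a\star$. So $\sigma(B)$ is itself an operator of quantum multiplication. The trace of the part of order $0$ gives
\begin{equation}\label{trace}
\partial_a\tr\sigma(B)=\tr\big(a\star\sigma(B')\big).
\end{equation}
At $Q=0$ the operator $\sigma(B)$ is a cup product, so it has a single eigenvalue. By \eqref{trace} this eigenvalue is the same for all $\tau\in F^1$. We denote it by $f_B\in\CC[\![y]\!]$.

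\begin{lemma}\label{Qcoef}
Let $B=\sum_dQ^dB_d\in\cP[\![Q]\!]$. If $\sS B\sS^{-1}$ has order $\leq0$, then every $B_d$ lies in $\fA$. The algebra $\fA$ is stable under $\ad(p_i/z)$.
\end{lemma}
\proof
The series $B$ with this property form a $Q$-adically closed space. By \eqref{div},
\begin{equation}\label{Qder}
(Q_i\partial_{Q_i}-\partial_{p_i})(\sS B\sS^{-1})=\sS\big(Q_i\partial_{Q_i}B-[p_i/z,B]\big)\sS^{-1}.
\end{equation}
So this space is stable under the commuting operators $Q_i\partial_{Q_i}-\ad(p_i/z)$. Since $\ad(p_i/z)^{2n+1}=0$, their joint generalized eigenspaces are the spaces $Q^d\cP$. Modulo any power of the ideal $(Q)$, the projection onto $Q^d\cP$ is a polynomial in these operators. Both claims follow.
\qed

\begin{lemma}\label{nilp}
If $B\in\fA$ and $f_B=0$, then $\sigma(B)$ is nilpotent.
\end{lemma}
\proof
Put $\vartheta=\sum_iQ_i\partial_{Q_i}$. Formulas \eqref{trace} and \eqref{Qder} give
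\begin{equation}\label{trace2}
\tr\sigma([p/z,C])=\tr\big(p\star\sigma(C')\big)-\vartheta\tr\sigma(C),\qquad C\in\fA.
\end{equation}
The right side vanishes at $Q=0$. So the ideal $I=\{C\in\fA:f_C=0\}$ is stable under the derivation $\ad(p/z)$, as well as under $C\mapsto C'$. The same holds for its powers $I^k$.

Let $\nu$ be the order of vanishing in $Q$. Extend this valuation to an algebraic closure of the fraction field of $\CC[\![y,Q,\tau]\!]$. The non-zero eigenvalues of $p\star$, and of $\sigma(C)$ for $C\in I$, have positive valuations in $\frac1{(N+1)!}\ZZ$.

Suppose that the lemma fails. Let $\nu_0$ be the least valuation of an eigenvalue of $\sigma(C)$ with $C\in I$, and let it be attained for $C_0$. By Newton's identities there is a $k\geq1$ with $\nu(\tr\sigma(C_0^k))=k\nu_0$. For $C\in I^k$ let $t(C)$ be the part of $\tr\sigma(C)$ of degree $k\nu_0$ in $Q$. Operators of quantum multiplication commute, so $\tr(p\star\sigma(C'))$ has valuation $>k\nu_0$. Now \eqref{trace2} gives
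\[
t([p/z,C])=-k\nu_0\,t(C),\qquad C\in I^k.
\]
Since $\ad(p/z)$ is nilpotent, $t=0$. This contradicts $t(C_0^k)\neq0$.
\qed

\subsection{The commutant}
Let $\Bbbk$ be the fraction field of $\CC[\![Q,\tau]\!]$ and let $x=1/z$. Put $W=\sS x^\mu\in\End H\otimes\Bbbk[\![x]\!]$ and $\nabla=\partial_x-U-\mu/x$. Equations \eqref{div} and \eqref{euler} take the form
\begin{equation}\label{W}
\partial_aW=x\,a\star W,\qquad(\partial_{p_i}-Q_i\partial_{Q_i})W=Wp_i,\qquad
\nabla\circ W=W\circ(\partial_x-\rho/x).
\end{equation}
A matrix that is rational in $x$ and commutes with $\nabla$ has poles only at $0$ and $\infty$, so it is a Laurent polynomial. Define
\[
\fc=\{c\in\End H\ :\ WcW^{-1}\text{ has entries in }\Bbbk(x)\}.
\]

\begin{lemma}\label{rho}
If $\rho\in\fc$, then $X$ is triangular.
\end{lemma}
\proof
We first show that $W^{-1}$ is a sum of exponentials. The matrix $\mathsf N=W\rho W^{-1}$ commutes with $\nabla$, so it is a Laurent polynomial. Consider
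\[
\widetilde\nabla=W\circ\partial_x\circ W^{-1}=\nabla+\mathsf N/x.
\]
The operator $\nabla$ does not raise the degree in $x$, and $\mathsf N^{n+1}=0$. Hence all powers of $\widetilde\nabla$ raise the degree by a uniformly bounded amount. For $\phi\in x^nH$ the vector $W^{-1}\phi$ is a power series in $x$. So the Laurent polynomials $\widetilde\nabla^k\phi=W\partial_x^k(W^{-1}\phi)$ are polynomials of bounded degree, and they are linearly dependent over $\Bbbk$. Thus $W^{-1}\phi$ satisfies a linear ODE with constant coefficients. We conclude that
\[
W^{-1}=\sum_je^{-u_jx}P_j(x),
\]
where the $u_j\in\overline\Bbbk$ are distinct and the $P_j$ are non-zero Laurent polynomials over $\overline\Bbbk$.

We claim that there is only one summand. The derivations of $\Bbbk$ extend to $\overline\Bbbk$, and distinct exponentials are linearly independent over $\overline\Bbbk(x)$. So each summand satisfies the same linear equations in $x$, $\tau$ and $Q$ as $W^{-1}$. Therefore $\pi_j=e^{-u_jx}P_jW$ satisfies
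\[
\partial_x\pi_j=0,\qquad\partial_a\pi_j=0,\qquad Q_i\partial_{Q_i}\pi_j=[p_i,\pi_j].
\]
Its entries lie in $\overline\Bbbk$, and they are annihilated by all $\partial_a$ and by a power of each $Q_i\partial_{Q_i}$. The field of constants of $\overline\Bbbk$ is $\CC$. No $h\in\overline\Bbbk$ has $Q_i\partial_{Q_i}h\in\CC^*$, as one sees by taking the trace to $\Bbbk$ and expanding in $Q_i$. It follows that $\pi_j\in\End H$ and that $\pi_j$ commutes with all $p_i$, hence with $\rho$.

From $\pi_jW^{-1}=e^{-u_jx}P_j$ we get $\pi_jP_l=\delta_{jl}P_j$. So the $\pi_j$ are non-zero orthogonal idempotents with sum $1$. With $P=\sum_jP_j$ we have
\[
\epsilon_j:=W\pi_jW^{-1}=P^{-1}\pi_jP,\qquad
(\nabla+u_j)^k\epsilon_j=P^{-1}(\partial_x-\rho/x)^k\pi_jP.
\]
Each $\epsilon_j$ is rational and commutes with $\nabla$, so it is a Laurent polynomial. The lattice $H\otimes\overline\Bbbk[\![z]\!]$ is preserved by $\nabla$. By the last formula it is preserved by all $(\nabla+u_l)^k\epsilon_l$ when $k$ is large. Choose a polynomial $\theta(t)$ over $\overline\Bbbk$ with $\theta\equiv\delta_{jl}$ modulo $(t+u_l)^k$ for all $l$. Then $\theta(\nabla)$ and $\theta(\nabla)-\epsilon_j$ both preserve the lattice, so $\epsilon_j$ is a polynomial in $z$.

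This says that $z^{-\mu}\pi_jz^\mu\in\fA$. The symbol of this operator is an idempotent of trace $\tr\pi_j\neq0$ with a single eigenvalue. So $\pi_j=1$, which proves the claim. Comparing determinants gives $u_j=u$, and Proposition \ref{arith} applies.
\qed

\begin{lemma}\label{central}
If $X$ is not triangular, then $\fA$ commutes with an operator
\[
a=\sum_{j\geq k}a_jz^{-j},\qquad k\geq1,\quad a_k\neq0,
\]
where $a_j\in\End H$ raises the degree by exactly $j$.
\end{lemma}
\proof
Write $W=\sum_\alpha e_\alpha W_\alpha$, where the matrices $W_\alpha$ have entries in $\Bbbk(x)$, and the $e_\alpha\in\Bbbk(\!(x)\!)$ are linearly independent over $\Bbbk(x)$. Since $\det W\neq0$, some $\CC$-linear combination $W_*$ of the $W_\alpha$ is invertible. A matrix $c$ lies in $\fc$ if and only if there is a rational $T$ with $TW_\alpha=W_\alpha c$ for all $\alpha$. Equivalently, $c$ commutes with all $W_*^{-1}W_\alpha$. Expanding these in a $\CC$-basis of $\Bbbk(x)$, we see that $\fc$ is the commutant of a subset of $\End H$. So $\fc$ is the commutant of its own commutant $\fc'$.

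The class $\rho$ is a linear combination of the $p_i$. So by Lemma \ref{rho} some $p_i$ does not lie in $\fc$, and $[p_i,\fc']\neq0$. By \eqref{W}, the commuting nilpotent operators $\ad p_j$ preserve $\fc$. Hence they preserve $\fc'$ and its subspace $[p_i,\fc']$. This subspace therefore contains an element $b\neq0$ that commutes with all $p_j$.

By the hard Lefschetz theorem, $\ad p_i$ is the raising operator of an action of $\mathfrak{sl}_2$ on $\End H$, with weight operator $2\ad\mu$. The intersection of its kernel and its image lies in positive degrees. So $a=z^{-\mu}bz^\mu$ has the required form. It commutes with $\Xi$, and with $z^ez^{-\mu}cz^\mu$ for all $c\in\fc$ and $e\in\ZZ$.

An operator of order $\leq0$ can be written uniquely as a series $\sum_{i,j\geq0}c_{ij}z^i\eta^j$ with $c_{ij}\in\End H$. We grade such series by $\deg z=\deg\eta=1$ and by the degree on $\End H$. Since $\sS$ is homogeneous, $\fA$ contains the homogeneous components of its elements. It is enough to show that $a$ commutes with a homogeneous $B\in\fA$.

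Such a $B$ is a finite sum $\sum_{j\leq m}c_j(z)\Xi^j$, where the $c_j$ are homogeneous polynomials. Since $\Xi'=1$, the $m$-th derivative of $B$ is $m!\,c_m$, so $c_m\in\fA$. By descending induction all $c_j$ lie in $\fA$. Then $\sS c_j\sS^{-1}$ is a polynomial in $z$. By homogeneity $c_j=z^ez^{-\mu}cz^\mu$ for some $e$ and some $c\in\End H$, and so $c\in\fc$. Hence $a$ commutes with $B$.
\qed

\subsection{The spectrum is constant}\label{s:trans}
Let us call $B\in\cP$ {\em rational} if its entries are finite sums of products $r_1(\lambda)h(y)r_2(\lambda)$, with $r_1,r_2\in\CC(\lambda)$ and $h\in\CC[\![y]\!]$.

\begin{lemma}\label{trans}
Let $B$ be rational of order $\leq0$. Suppose that its symbol is cup product with an element of $H[\![y]\!]$ whose component in $H^0$ is $f(y)$. Suppose that $B$ commutes with a matrix $a\in\End H(\!(\lambda^{-1})\!)$, one of whose entries is a non-zero constant multiple of $z^{-k}$ with $k\geq1$. Then $f$ is constant.
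\end{lemma}
\proof
Suppose that $df/dy\neq0$. The $\CC[\partial_y]$-module generated by $df/dy$ has a simple quotient $\CC e^{\kappa y}$, for some $\kappa\in\CC$. The module $\CC[y]e^{\kappa y}$ is divisible, hence injective. So there is a $\CC[\partial_y]$-linear map $\varphi:\CC[\![y]\!]\to\CC[y]e^{\kappa y}$ such that $\varphi(f)$ is not constant. Applied to the coefficients of operators, $\varphi$ commutes with left and right multiplication by series in $\lambda^{-1}$. Replacing $B$ by $\varphi(B)$, we may assume that
\[
B=e^{\kappa y}\sum_jy^jb_j(\lambda),
\]
a finite sum in which the $b_j$ are rational and regular at $\infty$. Regard $b(y,\lambda)=\sum_jy^jb_j(\lambda)$ as a function of commuting variables. The matrix $b(y,\infty)$ has the single eigenvalue $e^{-\kappa y}f(y)\neq0$. The equation $aB=Ba$ reads
\begin{equation}\label{ab}
\sum_j\frac1{j!}\,\partial_\lambda^ja(\lambda+\kappa)\,\partial_y^jb(y,\lambda)=b(y,\lambda)\,a(\lambda).
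\end{equation}
Let $\mathcal W=\CC(\lambda)[\partial_\lambda]$, which is a left and right principal ideal domain. Let $\mathcal N\subset\CC(\!(\lambda^{-1})\!)$ be the $\mathcal W$-module generated by the entries of $a$. It is Noetherian and contains $z(\lambda)^{-k}$.

Suppose that $\kappa\neq0$. Specialize $y$ to a number for which $b$ is invertible over $\CC(\lambda)$. Then \eqref{ab} shows that $\mathcal N$ is stable under $\lambda\mapsto\lambda-\kappa$. So $\mathcal N$ contains $z(\lambda-j\kappa)^{-k}$ for all $j\geq0$, and finitely many of these functions generate the others over $\mathcal W$. Their analytic continuations then have branch points in one finite set. This is impossible, because the $j$-th function branches at $\lambda=j\kappa$.

Suppose that $\kappa=0$. The branches $(z+2\pi\sqrt{-1}\,j)^{-k}$, $j\in\ZZ$, are linearly independent. So $z^{-k}$ is not annihilated by a non-zero element of $\mathcal W$. Hence $\mathcal N$ is not a torsion module, and it has a free quotient of rank one. We realize this quotient as $\CC(\lambda)[s]e^{s\lambda}$, where $s$ is a new variable. The image of $a$ is a non-zero solution of \eqref{ab} of the form $\alpha(s,\lambda)e^{s\lambda}$. Let $\alpha_0(s)\neq0$ be the leading coefficient of $\alpha$ at $\lambda=\infty$. The leading term of \eqref{ab} is
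\[
\alpha_0(s)\,b(y+s,\infty)=b(y,\infty)\,\alpha_0(s).
\]
So $b(y+s,\infty)$ and $b(y,\infty)$ have a common eigenvalue. Thus $f(y+s)=f(y)$, a contradiction.
\qed

\medskip
\emph{Proof of part a) of Theorem \ref{t2}.}
Let $\Pi_\cD$ be a Hamiltonian structure of order $m$. The operator
\[
B=S^{-1}\widehat\cD\lambda^{-m}S=\sum_dQ^dB_d
\]
does not depend on $v$. Evaluating it at $v=0$ shows that every $B_d$ is rational. By \eqref{conj} and Lemma \ref{Qcoef}, the operators $C_d=\triangle^{-1}B_d\triangle$ lie in $\fA$.

Up to a unit of $H[\![z]\!]$, the operator $\triangle$ is the value of $\sS$ at $Q=0$ and $\tau=\tau^\circ$. So $B_d$ has order $\leq0$, and its symbol is a cup product with eigenvalue $f_{C_d}$. Moreover, $B_d$ commutes with $\triangle a\triangle^{-1}$, where $a$ is given by Lemma \ref{central}. The part of $\triangle a\triangle^{-1}$ that raises the degree by exactly $k$ is $a_kz^{-k}$. By Lemma \ref{trans}, applied in a homogeneous basis, $f_{C_d}$ is a constant $c_d$.

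By Lemma \ref{nilp}, the operators $\sigma(C_d)-c_d$ are nilpotent. They commute, so the sum $\sum_dQ^d(\sigma(C_d)-c_d)$ is nilpotent too. Put $c=\sum_dc_dQ^d$. By \eqref{conj}, the value of this sum at $y=0$ and $\tau=\tau(Q,v)$ is conjugate to $\Omega_\cE-c$.
\qed

\subsection{Proof of Corollary \ref{c1}}\label{s:cor}
a) By a theorem of Koll\'ar \cite{Ko} and Ruan \cite{Ru2}, a uniruled $X$ has a non-zero genus-0 invariant of non-zero degree with algebraic insertions, one of which is the point class. We may add a divisor insertion, so $X$ is not triangular.

b) The first claim is immediate from Theorem \ref{t2}. For the second, suppose that an invariant $\langle a,b,c_1,\dots,c_k\rangle^H_{0,k+2,d}$ with $d\neq0$ is non-zero. Then $\deg c_i\geq1$, and the dimension formula gives $\deg a+\deg b\leq n-1+\rho\cdot d$. So $X$ is triangular if $K_X$ is nef, in any dimension. This observation is well known (see e.g.\ \cite{KKPY}).

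Conversely, let $n\leq3$ and suppose that $K_X$ is not nef. We compute an invariant on an extremal ray, in the manner of Ruan \cite{Ru1}. By a) we may assume that $X$ is not uniruled. By Mori's classification \cite{Mo}, there is an extremal contraction whose exceptional divisor $E$ is one of the following:
\begin{enumerate}
\item a $(-1)$-curve, the exceptional divisor of the blow-up of a smooth curve, or an irreducible quadric surface with normal bundle of degree $-1$ on lines;
\item a plane with normal bundle $\cO_{\PP^2}(-2)$;
\item a plane with normal bundle $\cO_{\PP^2}(-1)$.
\end{enumerate}
Let $d$ be the class of the $(-1)$-curve, of a fiber, or of a line. All curves of class $d$ lie in $E$.

In cases (1) and (2) we have $\rho\cdot d=1$, and $\operatorname{ev}_*[X_{0,1,d}]^{\rm vir}=e[E]$ for some number $e$. In case (1) the moduli space has the expected dimension, so $e>0$. In case (2) the space $X_{0,0,d}$ is the dual plane. The obstruction bundle has fiber $H^1(\PP(V),\cO_{\PP(V)}(-2))=\det V$ at the line $\PP(V)$, so $e=-1$. In both cases
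\[
\langle p^{n-1},p\rangle^H_{0,2,d}=e\,(p^{n-1}\cdot E)(p\cdot d)\neq0.
\]
In case (3) the lines are unobstructed, and $\langle p^2,p^2\rangle^H_{0,2,d}=(p^2\cdot E)^2\neq0$. So $X$ is not triangular.

c) The algebra $(H\otimes\cO,\bullet)$ has rank $>1$ and no non-zero nilpotents. So the $\Omega_i$ cannot all have coefficients in $\fb$, and $X$ is not triangular by Lemma \ref{tri}. By Theorem \ref{t2} a), a Hamiltonian structure of order $m$ has $\cE=c\in\Lambda$. Subtract $cA_m$ and argue by induction on $m$.

d) The cohomological principal hierarchy preserves two brackets of hydrodynamic type (see \cite{DZ}). The metric of the first is invertible, and the ratio of the two metrics is $U$. A change of coordinates as in the statement would turn them into Hamiltonian structures of order $1$. By Theorem \ref{t2} a), the ratio of their metrics would have constant trace. But $\tr U$ depends on $\tau$.
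\qed

\end{document}
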